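\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\runinhead}[1]{\vspace{3mm}\noindent\textbf{#1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tc}{t_{\mathrm{c}}}
\newcommand{\kc}{\kappa_{\mathrm{c}}}
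\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[From Diffusion to Confinement in the Accelerated PAM]
{The Accelerated Parabolic Anderson Model:\\ a First-Order Transition\\ from Diffusion to Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\it Abstract.} We determine the behaviour of the annealed paths in the parabolic Anderson model on $\zd$, $d\ge3$, for an arbitrary coupling of the diffusion speed with time. No regularity of the tails of the potential is assumed. The path has only two states: either it scales to Brownian motion with the free diffusion constant, or it stays in a region that is polynomially smaller than the diffusive scale. At high speed it passes from the first state to the second at a time that is asymptotic to an explicit variational threshold. The passage takes place in a time window of bounded length, in which the two states coexist. In these dimensions this gives the Brownian behaviour conjectured by K\"onig and Schmidt, and it shows that the diffusive phase of the continuous-time self-attracting walk extends to the collapse point. In every dimension we prove a quantitative form of the principle that intermittency forces confinement.
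\end{quote}

\medskip
\noindent{\it MSC 2020.} 60K37, 82B44, 60F17, 60F10.

\noindent{\it Keywords and phrases.} Parabolic Anderson model, accelerated diffusion, collapse transition, self-attracting random walk, invariance principle, intermittency.

\section{Introduction}

We study the heat equation with random potential,
\begin{equation}\label{pam}
\partial_s u(s,x)=\kappa\Delta u(s,x)+\xi(x)u(s,x),\qquad u(0,\cdot)=\one_0,
\end{equation}
on $\zd$. Here $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$, and $\xi$ is an i.i.d.\ field with law $\Prob$ and expectation $\av{\,\cdot\,}$. The solution is observed at a time $t$, and the speed $\kappa>0$ may depend on $t$ in any way for which
\[
T=t\kappa\to\infty.
\]
Let $X$ be the random walk with generator $\kappa\Delta$, started at $x$ under $\pp_x$, and let $\ell_t$ be its local times. By the Feynman--Kac formula, the total mass $U(t)=\sum_xu(t,x)$ equals $\ee_0[\exp\int_0^t\xi(X_s)\,\D s]$. Its mean is
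\[
Z(t)=\av{U(t)}=\ee_0\big[\e^{\Phi(\ell_t)}\big],\qquad
\Phi(\ell)=\sum_xH(\ell(x)),\quad H(y)=\log\av{\e^{y\xi(0)}}.
\]
The flow of the expected mass is described by the {\it annealed path measure}
\[
Q_t(\D X)=Z(t)^{-1}\e^{\Phi(\ell_t)}\,\pp_0(\D X).
\]
For instance, $Q_t(X_t=x)=\av{u(t,x)}/\av{U(t)}$. Since $H$ is convex, the path attracts itself. We ask when this attraction defeats the diffusion.

For fixed $\kappa$, the asymptotics of $\log Z(t)$ were found in \cite{GM98,BK01,HKM06}. Confinement of the annealed path is known for random obstacles \cite{S91,B94,P99,DFSX20,BC21}. K\"onig and Schmidt \cite{KS12} let $\kappa$ vary with $t$, distinguished five phases and computed $\log Z(t)$ in the first four. They interpreted their formulas in terms of islands carrying the mass. For the fifth and fastest phase they conjectured that the walk becomes a free Brownian motion, with a diffusion constant depending on the potential.

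Related models suggest that the change is abrupt. On the scale of the fourth phase, $\kappa\asymp t^{2/d}$, the variational formulas for scaled Poissonian traps \cite{MW01} and for the Wiener sausage \cite{BBH01} have phase transitions. For Gaussian $\xi$ and $\kappa\asymp t$, the measure $Q_t$ is a walk of length $T$ that is rewarded by $\beta/T$ times its self-intersection local time. Brydges and Slade \cite{BrS95} proved, in discrete time, that this walk is diffusive for small $\beta$. Bolthausen and Schmock \cite{BoS97} proved that it collapses for large $\beta$; see also \cite{B02}.

In this paper we describe $Q_t$ in $d\ge3$ for all $t$ and $\kappa$. The walk is Brownian up to a time $t_*(\kappa)$, which is asymptotic to the first time at which an island pays off in the variational formula. After $t_*$ it is confined. In a window of bounded length around $t_*$ it is a mixture of these two states, and no other behaviour occurs. The diffusion constant in the Brownian state turns out not to depend on the potential.

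The main difficulty is that the Brownian state is only metastable: for each fixed $\kappa$ the walk collapses eventually. Nor can one expect $Q_t$ to be close to $\pp_0$. In the fourth phase, the fluctuations of $\Phi(\ell_t)$ under $\pp_0$ are heuristically of order $(t/\kappa^3)^{1/2}$, which diverges for $d\ge7$. We need $Z(t)$ up to a factor $1+o(1)$, whereas large deviations give it up to $\e^{o(t)}$.

We therefore argue in terms of the potential. First, an induction on the energy shows that a typical potential has an almost constant approximate ground state. Second, we compare an arbitrary potential with typical ones, and conclude that a small increase of the principal eigenvalue is never worth its cost. Third, a large increase is so unlikely that it occurs in only one place, and this confines the path.

Several tools are borrowed. Our approximate ground state is the landscape function of \cite{FM12}. The concentration inequalities are Talagrand's \cite{T96}; they were applied to homogenised Anderson Hamiltonians in \cite{BFK16}, and the use of gradient bounds that hold only on a good set is familiar from directed polymers \cite{CH02}. The coarse graining of the potential is in the spirit of \cite{MW01,GKS07}, and the localisation of eigenvalues is as in \cite{BK01}.

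Section~\ref{sec_ass} contains our assumption, the variational threshold and some preliminaries. The results are stated in Section~\ref{sec_res}. Confinement is proved in Section~\ref{sec_conf}. Sections~\ref{sec_typ} and~\ref{sec_tail} treat typical and atypical potentials, and Section~\ref{sec_main} completes the proof of the main theorem.

\section{Assumptions and Preliminaries}\label{sec_ass}

\subsection{Model Assumptions}

The following is assumed throughout.

\begin{ass}\label{ass}
The variable $\xi(0)$ is non-constant and has mean zero, and $H(y)<\infty$ for all $y>0$ and for some $y<0$.
\end{ass}

The centring does not affect $Q_t$. We write $c,C$ for positive constants that depend only on $d$ and the law of $\xi(0)$, and that may change from line to line. Further dependences are shown by subscripts. By $f\asymp g$ we mean $cg\le f\le Cg$. We use $|\cdot|$ for the maximum norm of a site, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\ell^2$. When $Z$ is evaluated at several times, $\kappa$ is held fixed.

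On $[0,\infty)$, the function $H$ is nonnegative, strictly convex and superadditive, and $H(y)/y$ increases. Moreover $H(y)\le Cy^2$ on $[0,4]$ and $\Prob(|\xi(0)|>y)\le C\e^{-cy}$. Put
\[
H^*(v)=\sup_{y\ge0}[vy-H(y)],\qquad J(V)=\sum_xH^*(V(x)).
\]
Then $H^*$ is nondecreasing, vanishes on $(-\infty,0]$ and is at least $cv^2$ on $[0,1]$. If $\bar\xi$ is the mean of $n\ge1$ independent copies of $\xi(0)$, then Chernoff's bound reads $\Prob(\bar\xi\ge v)\le\e^{-nH^*(v)}$. It implies $\Prob(nH^*(\bar\xi)>y)\le\e^{-y}$, and hence
\begin{equation}\label{chernoff}
\av{\e^{anH^*(\bar\xi)}}\le(1-a)^{-1},\qquad 0<a<1.
\end{equation}

\subsection{Variational Formulas}\label{sec_var}

Let $\cE(g)=-(\Delta g,g)$ be the Dirichlet form. For a finite set $D$, let $\lambda_D(\kappa',V)$ be the largest eigenvalue of $\kappa'\Delta+V$ in $D$ with zero boundary condition. In this subsection $d\ge3$, and all functions $g$ have finite support. The Sobolev inequality $\|g\|_{2d/(d-2)}^2\le C\cE(g)$ and H\"older's inequality give
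\begin{equation}\label{gn}
\sum_x|g(x)|^{2+4/d}\le C\|g\|^{4/d}\cE(g),\qquad
\|g\|^2\le C\,(\#\supp g)^{2/d}\,\cE(g).
\end{equation}
Heuristically, local times $\ell_t\approx g^2$ gain $\Phi(g^2)$ and cost $\kappa\cE(g)$. We therefore define the {\it critical speed}
\begin{equation}\label{kc}
\kc(t)=\sup_{0<\|g\|^2\le t}\frac{\Phi(g^2)}{\cE(g)}.
\end{equation}

\begin{lemma}\label{lem_kc}
The function $\kc$ is an increasing bijection of $(0,\infty)$, and
\begin{equation}\label{kcorder}
\kc(t)\asymp t^{2/d}\sup_{0<y\le t}H(y)\,y^{-1-2/d}.
\end{equation}
For each $\delta\in(0,1)$ there is $\delta'>0$ such that
\begin{equation}\label{strict}
\kc((1-\delta)t)\le(1-\delta')\kc(t),\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{kcorder} follows from \eqref{gn}. For the lower bound, let $y\le t$ and $n=\lfloor\frac14(t/y)^{1/d}\rfloor$. Use $g(x)=\sqrt y\min\{1,(2-|x|/n)_+\}$ if $n\ge1$, and $g=\sqrt y\,\one_0$ if $n=0$. From \eqref{kcorder} we get
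\begin{equation}\label{growth}
\kc(st)\le Cs^{2/d}\kc(t),\qquad 0<s\le1.
\end{equation}
Since $H(y)/y$ increases, $t\kc(t)=\sup_{\|f\|=1}\Phi(tf^2)/\cE(f)$. This is a finite convex function of $t$, so $\kc$ is continuous. Fix $s\le1-\delta$ with $Cs^{2/d}\le\frac12$, and write $1-\delta=as+1-a$ with $a\in[\delta,1]$. By convexity,
\[
(1-\delta)\kc((1-\delta)t)\le as\,\kc(st)+(1-a)\kc(t)\le(1-\delta-as/2)\kc(t).
\]
This proves \eqref{strict}. Thus $\kc$ increases strictly, and by \eqref{growth} its range is $(0,\infty)$.
\end{proof}

The {\it critical time} $\tc=\tc(\kappa)$ is the inverse function of $\kc$. We also need the energy scale $b=\kappa\tc^{1-2/d}$. As $\kappa\to\infty$ we have $\tc\to\infty$, and by \eqref{kcorder}, for large $\kappa$,
\begin{equation}\label{scales}
1\le\tc\le C\kappa^{d/2},\qquad b\ge\kappa,\qquad b\ge c\,\tc.
\end{equation}
The next lemma says that profiles of small energy are far from profitable. It is the reason why the transition is of first order.

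\begin{lemma}\label{lem_small}
For each $K\ge1$ there is $\eta>0$ such that, for large $\kappa$,
\[
\|g\|^2\le K\tc\quad\text{and}\quad\kappa\cE(g)\le\eta b
\qquad\Longrightarrow\qquad\Phi(g^2)\le\kappa\cE(g)/K.
\]
\end{lemma}

\begin{proof}
Let $a\in(0,1]$. By \eqref{gn} and \eqref{scales}, the sites with $|g|\le2a$ contribute to $\Phi(g^2)$ at most
\[
Ca^{2-4/d}\sum_x|g(x)|^{2+4/d}\le Ca^{2-4/d}K\kappa\cE(g).
\]
Fix $a=a(K)$ such that this is at most $\kappa\cE(g)/(2K)$. At the other sites, $|g|\le h:=2(|g|-a)_+$. We have $\cE(h)\le4\cE(g)$ and $\#\supp h\le K\tc/a^2$, so $\|h\|^2\le C_K\eta\tc$ by \eqref{gn}. Hence $\Phi(h^2)\le4\kc(C_K\eta\tc)\cE(g)$. By \eqref{growth}, this is at most $\kappa\cE(g)/(2K)$ if $\eta$ is small.
\end{proof}

\begin{lemma}\label{lem_eig}
Let $D\subset\zd$ be finite, $V\colon D\to\rr$ and $\kappa'>0$.
\begin{enumerate}
\item[\textup{(a)}] $\lambda_D(\kappa',V)\le J(V)/\tc(\kappa')$.
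\item[\textup{(b)}] For each $K\ge1$ there is $\eta_K>0$ such that, for large $\kappa$, the bound $J(V)\le\eta_Kb$ implies $\lambda_D(\kappa/K,V)\le J(V)/(K\tc)$.
\item[\textup{(c)}] $\lambda_D(\kappa',V)\le C(\kappa')^{-d}\big(\sum_x|V(x)|^{(d+1)/2}\big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every principal eigenfunction $g$, the definition of $H^*$ gives
\[
\lambda_D(\kappa',V)\|g\|^2=(V,g^2)-\kappa'\cE(g)\le J(V)+\Phi(g^2)-\kappa'\cE(g).
\]
For (a), normalise $\|g\|^2=\tc(\kappa')$.

For (b), let $\eta$ belong to $2K$ in Lemma~\ref{lem_small}, and put $\eta_K=\eta/(2K)$. Take the largest multiple of $g$ with $\|g\|^2\le K\tc$ and $\kappa\cE(g)\le\eta b$. The right-hand side above is then at most $J(V)-\kappa\cE(g)/(2K)$. If the first constraint is an equality, the claim follows. If the second one is, the eigenvalue is not positive.

For (c), let $\|g\|=1$. The inequalities of H\"older and Sobolev give $(V,g^2)\le C\|V\|_{(d+1)/2}\,\cE(g)^{d/(d+1)}$. Now use Young's inequality.
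\end{proof}

\subsection{Periodisation and Localisation}\label{sec_per}

Here $d\ge1$. Let $\tor=(\mathbb Z/R\mathbb Z)^d$ with $R\ge10$, and $N=R^d$. We put an i.i.d.\ potential on $\tor$, extend it periodically to $\zd$, and mark the resulting objects by a tilde. Write
\[
\cH=\kappa\Delta+\xi\ \text{ on }\ell^2(\tor),\qquad\lambda=\lambda_\tor(\kappa,\xi),\qquad\tilde U(s,x)=(\e^{s\cH}\one)(x).
\]
The normalised positive eigenfunction has sum at least one. Hence the spectral theorem and shift invariance give
\begin{equation}\label{spec}
\tilde U(s,x)\le N^{1/2}\e^{s\lambda},\qquad
\frac{\av{\e^{t\lambda}}}N\le\tilde Z(t)=\frac{\av{(\one,\e^{t\cH}\one)}}N\le\av{\e^{t\lambda}}.
\end{equation}
The second chain remains valid if all expectations are restricted to a shift-invariant event.

The annealed weights on $\zd$ and on $\tor$ agree for paths with fewer than $R/2$ jumps. Both weights are at most $\e^{H(t)}$, by superadditivity. Both partition functions are at least $\e^{H(t)-2dT}$, the contribution of the constant path. Under $\pp_0$, at least $R/2$ jumps occur with probability at most $\e^{4dT-R/2}$. So if $R\ge24dT$, then
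\begin{equation}\label{torus}
\Big|\frac{\tilde Z(t)}{Z(t)}-1\Big|+\|\tilde Q_t-Q_t\|_{\rm TV}+\tilde Q_t(\text{at least $R/2$ jumps})\le6\e^{-R/4}.
\end{equation}
Since $\tilde Z$ is a Laplace transform, letting $R\to\infty$ shows that $\log Z$ is convex in $t$.

For an integer $1\le\rho\le R/10$, let $B_z=z+[-\rho,\rho]^d\subset\tor$. Choose $\chi$ supported in $B_0$ with $\|\chi\|=1$ and $\cE(\chi)\le C_0\rho^{-2}$, where $C_0\ge4d$ depends only on $d$. Expanding the squares gives $\sum_z\cE(\chi(\cdot-z)f)\le\cE(f)+\cE(\chi)\|f\|^2$. This yields the standard localisation bound
\begin{equation}\label{ims}
\lambda_D(\kappa',V)\le\max_{z\colon B_z\cap D\ne\emptyset}\lambda_{B_z}(\kappa',V)+C_0\kappa'\rho^{-2},\qquad D\subset\tor.
\end{equation}
In particular, taking $\rho=\lfloor R/10\rfloor$, the bounds of Lemma~\ref{lem_eig} hold for $D=\tor$ and $\kappa'\le\kappa$ up to an additive error $C\kappa/R^2$.

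\section{Results}\label{sec_res}

Let $W$ be a standard Brownian motion in $\rd$. We regard the rescaled path
\[
\bar X=\big(X_{st}/\sqrt{2T}\big)_{s\in[0,1]}
\]
as an element of the Skorokhod space. Under $\pp_0$ it converges in law to $W$.

\subsection{Three Regimes}

Let $d\ge3$, fix a large speed $\kappa$ and let $t$ grow. Informally, we find the following.

\runinhead{Diffusion.} $t_*-t\gg1$.\\
The expected mass comes from typical potentials. They act like a constant $\theta(\kappa)$, so that $Z(t)\sim\e^{\theta t}$ and the path is Brownian.

\runinhead{Coexistence.} $t=t_*+O(1)$.\\
Very rare potentials, which have one favourable island, catch up with the typical ones. The path is Brownian with probability $\e^{\theta t}/Z(t)$, and otherwise it stays near the island.

\runinhead{Confinement.} $t-t_*\gg1$.\\
The island dominates. For bounded or decreasing speed, only this regime is present.

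\subsection{The Transition}

Here is our main result.

\begin{theorem}[First-order transition]\label{thm_main}
Let $d\ge3$. There are $\varepsilon>0$ and functions
\[
\theta=\theta(\kappa)=o(1),\qquad t_*=t_*(\kappa)=\tc(\kappa)(1+o(1)),\qquad\kappa\to\infty,
\]
with the following properties. Put
\[
p_t=\frac{\e^{\theta t}}{Z(t)},\qquad\cC=\Big\{\max_{s\le t}|X_s|\le T^{1/2-\varepsilon}\Big\},
\]
and let $\kappa\to\infty$ and $T\to\infty$ in an arbitrary way.
\begin{enumerate}
\item[\textup{(a)}] For every bounded continuous functional $F$,
\begin{equation}\label{mixture}
\int_{\cC^{\rm c}}F(\bar X)\,\D Q_t=p_t\,\ee[F(W)]+o(1).
\end{equation}
In particular, $Q_t(\cC)=1-p_t+o(1)$.
\item[\textup{(b)}] We have $p_{t_*}\to\frac12$ and
\[
\big|p_t-\one_{\{t\le t_*\}}\big|\le\exp\big(-c\,\kappa\tc^{-2/d}\,|t-t_*|\big)+o(1).
\]
In particular, $p_t\to1$ if $t-t_*\to-\infty$, and $p_t\to0$ if $t-t_*\to\infty$.
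\item[\textup{(c)}] For $\tc/2\le t\le2\tc$, part \textup{(a)} also holds with the radius $C\tc^{1/d}\log\kappa$ in the definition of $\cC$.
\end{enumerate}
\end{theorem}

Since $p_t$ is continuous in $t$, every mixture of the two states occurs as a limit.

\subsection{Intermittency Implies Confinement}

Intermittency is commonly defined through ratios of moments \cite{GM90}. Cutting the path at its midpoint and reversing the first half shows that $Z(2t)=\av{U(t)^2}$. Hence
\[
I(t)=\log\frac{\av{U(t/2)^2}}{\av{U(t/2)}^2}=\log Z(t)-2\log Z(t/2).
\]
As $\log Z$ is convex, $I$ is nondecreasing in $t$. The next theorem turns this quantity into a bound on the path. It holds in every dimension and at every speed.

\begin{theorem}[Confinement]\label{thm_conf}
Let $d\ge1$ and $\varepsilon_d=1/(7d+7)$.
\begin{enumerate}
\item[\textup{(a)}] There is $C_1$, depending only on $d$, such that $T\ge C_1$ and $I(t)\ge C_1\log T$ imply
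\[
Q_t\Big(\max_{s\le t}|X_s|>C_1\big(1+\sqrt{T/I(t)}\,\big)\log T\Big)\le\frac1T.
\]
\item[\textup{(b)}] If $T$ is large and $\kappa\le T^{\varepsilon_d}$, then $I(t)\ge T^{\varepsilon_d}$.
\end{enumerate}
\end{theorem}

We will take $\varepsilon=\varepsilon_d/3$. Then $Q_t(\cC)\to1$ if $\kappa$ stays bounded. So in $d\ge3$ the two theorems cover all $t$ and $\kappa$ with $t\kappa\to\infty$.

\subsection{Consequences}

Assumption~2.1 of \cite{KS12} asks that $(H(ty)-yH(t))/K_H(t)$ converge to a nontrivial limit, where $K_H$ varies regularly with an index $\gamma\ge0$. Under that assumption, $H$ varies regularly with index $\gamma\vee1$ \cite[Lemma~2.2]{KS12}. We impose it in parts (a) and (b) below.

\begin{corollary}\label{cor}
Let $d\ge3$.
\begin{enumerate}
\item[\textup{(a)}] \textup{(Phase 5.)} Let $\gamma\ne1+2/d$ and $t\to\infty$. If $\kappa\gg t^{2/d}$ and $\kappa\gg K_H(t)/t$, then $\bar X$ converges in law to $W$ under $Q_t$.
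\item[\textup{(b)}] \textup{(Phase 4.)} Let $\gamma<1+2/d$, $t\to\infty$ and $\kappa/t^{2/d}\to\kappa^*\in(0,\infty)$. Put
\[
k_H=\sup_{g\in\mathrm H^1(\rd),\ \|g\|_2=1}\frac{\int_{\rd}H\circ g^2}{\int_{\rd}|\nabla g|^2}\in(0,\infty).
\]
If $\kappa^*>k_H$, then $\bar X$ converges in law to $W$ under $Q_t$. If $\kappa^*<k_H$, then $Q_t(\cC)\to1$.
\item[\textup{(c)}] \textup{(Self-attracting walk.)} Weight the walk $S$ with generator $\Delta$ by
\[
\exp\Big(\frac\beta T\int_0^T\!\!\int_0^T\one_{\{S_s=S_{s'}\}}\,\D s\,\D s'\Big),\qquad\text{and put}\quad
\beta_{\rm c}=\inf_{\|g\|=1}\frac{\cE(g)}{\|g\|_4^4}.
\]
As $T\to\infty$, the path $(S_{sT}/\sqrt{2T})_{s\in[0,1]}$ converges in law to $W$ if $0<\beta<\beta_{\rm c}$, and to zero if $\beta>\beta_{\rm c}$. There are $\beta_T\to\beta_{\rm c}$ for which the limit is $W$ or zero with probability $\frac12$ each.
\item[\textup{(d)}] \textup{(Onset of intermittency.)} Let $\kappa,T\to\infty$. Then $\av{U(t)^2}/\av{U(t)}^2$ tends to $1$ if $2t-t_*\to-\infty$, and to $\infty$ if $2t-t_*\to\infty$.
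\end{enumerate}
\end{corollary}

For fixed $\beta<\beta_{\rm c}$, part (c) could probably also be derived from the tail estimates for self-intersection local times surveyed in \cite{K10}, since the Hamiltonian is of order one there.

We do not treat the transition in $d\le2$. A different picture is expected in those dimensions, because the Edwards model appears as a scaling limit \cite{BrS95}. We also do not claim that our confinement radii are optimal.

\section{Proof of Confinement (Theorem~\ref{thm_conf})}\label{sec_conf}

We work on the torus, with $R\ge24dT$. Let $1\le\rho\le R/10$ and $\omega=C_0\kappa\rho^{-2}$, and abbreviate $\lambda_D=\lambda_D(\kappa,\xi)$. Let $\cD$ be the event that two disjoint cubes $B_z$, $B_{z'}$ both have eigenvalue at least $\lambda-2\omega$. For $L\ge1$, let $\cF_L$ be the event that the path reaches torus distance more than $2L+8\rho$ from the origin by time $t$.

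\begin{lemma}\label{lem_conf}
On $\cD^{\rm c}$, with $C$ depending only on $d$,
\begin{equation}\label{one}
\ee_0\big[\e^{\int_0^t\xi(X_s)\D s};\cF_L\big]\le CN^6\e^{t\lambda}\big(\e^{-\omega t/2}+\e^{-L/\rho}\big).
\end{equation}
Furthermore, for every $a\in\rr$,
\begin{align}
\av{\tilde U(t,0);\cD}&\le N^3\e^{2\omega t}\av{\e^{t\lambda/2}}^2,\label{two1}\\
\av{\tilde U(t,0);\cD,\ \lambda>a+2\omega}&\le N^3\e^{2\omega t}\av{\e^{t\lambda}}\Prob(\lambda>a).\label{two2}
\end{align}
\end{lemma}

\begin{proof}
On $\cD$ we have $\lambda\le\min\{\lambda_{B_z},\lambda_{B_{z'}}\}+2\omega$ for one of at most $N^2$ pairs of disjoint cubes. For a fixed pair, the two eigenvalues are independent and at most $\lambda$. With \eqref{spec}, this gives \eqref{two1} and \eqref{two2}.

Now suppose that $\cD$ fails. By \eqref{ims} there is $z$ with $\lambda_{B_z}\ge\lambda-\omega$. Put $f(x)=(|x-z|-4\rho)_+$, using the torus distance, and $D=\{f>0\}$. Every cube that meets $D$ is disjoint from $B_z$. So \eqref{ims} gives $\lambda_D\le\lambda-\omega$.

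Let $\sigma$ be the exit time from $D$, and $h(y)=\ee_y[\exp\int_0^\sigma(\xi(X_s)-\lambda)\,\D s]$ for $y\in D$. Then $(\lambda-\cH_D)h=\kappa n$, where $\cH_D$ is the restriction of $\cH$ to $D$, and $n(x)$ counts the neighbours of $x$ outside $D$. We use Agmon's argument. With $\phi=\e^{f/\rho}h$,
\begin{align*}
\kappa(\phi,\e^{f/\rho}n)
&=(\phi,(\lambda-\cH_D)\phi)-\kappa\sum_{x,y\in D\colon x\sim y}\phi(x)\phi(y)\Big(\cosh\frac{f(x)-f(y)}\rho-1\Big)\\
&\ge(\omega-2d\kappa\rho^{-2})\|\phi\|^2\ge\tfrac12\omega\|\phi\|^2.
\end{align*}
As $f=1$ on $\supp n$, we obtain $h(y)\le C\rho^2N^{1/2}\e^{-f(y)/\rho}$. The strong Markov property at $\sigma$ now gives
\begin{equation}\label{decay}
\tilde U(s,y)\le N^{1/2}\big(\e^{s\lambda_D}+\e^{s\lambda}h(y)\big)
\le C\rho^2N\e^{s\lambda}\big(\e^{-\omega s}+\e^{-f(y)/\rho}\big).
\end{equation}
The final bound also holds for $y\notin D$, by \eqref{spec}.

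A path in $\cF_L$ starts in $\{f>L\}$ or jumps into this set. Counting these jumps, we bound the left-hand side of \eqref{one} by
\[
\one_{\{f(0)>L\}}\tilde U(t,0)+\kappa\sum_{y\colon f(y)>L}\ \sum_{x\sim y}\int_0^t\e^{s\cH}(0,x)\,\tilde U(t-s,y)\,\D s.
\]
By symmetry, $\e^{s\cH}(0,x)\le\tilde U(s,x)$. Apply \eqref{decay} to the factor whose time is at least $t/2$, and \eqref{spec} to the other one. Since $\rho,T\le N$, this proves \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conf}\textup{(a)}]
Write $I=I(t)$. Take $R=\lceil T^2\rceil$, $\rho=\lceil(4C_0T/I)^{1/2}\rceil$ and $L=20d\rho\log T$. Then $\min\{T,I/16\}\le\omega t\le I/4$. By \eqref{two1}, \eqref{one}, \eqref{spec} and \eqref{torus},
\[
\tilde Q_t(\cF_L)\le2N^5\e^{-I/2}+CN^7\big(\e^{-\omega t/2}+T^{-20d}\big).
\]
This is at most $1/(2T)$ if $C_1$ is large. For paths with fewer than $R/2$ jumps, the torus distance from the origin is the lattice distance. So \eqref{torus} completes the proof.
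\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conf}\textup{(b)}]
Choose $s=2^{-j}t$, $j\in\mathbb N$, such that $n=s\kappa$ lies in $[T^{1/(d+1)},2T^{1/(d+1)})$. Then $\kappa\le n^{1/6}$, and $s$ is large. Summing $I(s')/s'$ over $s'=2s,4s,\dots,t$ and using the monotonicity of $I$, we get
\begin{equation}\label{tele}
I(t)\ge\frac st\log Z(t)-\log Z(s).
\end{equation}

Let $B$ be a centred cube with at most $t/s$ sites and side length at least $cn$. The walk stays in $B$ up to time $t$ with probability at least $\e^{-CT/n^2}$. In that case $\Phi(\ell_t)\ge tH(s)/s$, by Jensen's inequality and the monotonicity of $H(y)/y$. Hence $\frac st\log Z(t)\ge H(s)-C/n$.

Next, write $\Phi(\ell_s)=H(s)-\sum_x\psi(\ell_s(x))$ with $\psi(y)=yH(s)/s-H(y)$. The function $\psi$ is concave and nonnegative on $[0,s]$. Both $\psi(1)$ and $\psi(s/2)$ are at least $\frac12H(2)-H(1)>0$. Thus $\psi(y)\ge c(y\wedge1)$ on $[0,s/2]$.

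Let $k=\lfloor n^{1/3}\rfloor$. In each time interval of length $k^2/\kappa$, the walk moves by more than $k$ with probability at least $c$. So, with probability at least $1-\e^{-ck}$, it visits more than $k$ sites by time $s$. The first holding times at the first $k$ visited sites are i.i.d.\ exponential with rate $2d\kappa$. With probability at least $1-\e^{-ck}$, more than $ck+1$ of them exceed $1/\kappa$. At most one site has $\ell_s(x)>s/2$. On the intersection of the two events, therefore,
\[
\sum_x\psi(\ell_s(x))\ge\frac{ck}{1\vee\kappa}\ge cn^{1/6}.
\]
It follows that $\log Z(s)\le H(s)-cn^{1/6}$. Now \eqref{tele} gives $I(t)\ge cn^{1/6}-C/n\ge T^{\varepsilon_d}$.
\end{proof}

\section{Homogenisation for Typical Potentials}\label{sec_typ}

From now on $d\ge3$ and $\kappa$ is large. We fix the scales
\begin{gather*}
r=\lfloor\kappa^{1/(2d+7)}\rfloor,\qquad R=r\lceil\kappa^d\rceil,\qquad M=r^{1/(2d+2)},\\
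\tau=\kappa^{d/2+1/4},\qquad\delta_\kappa=\kappa^{-1/16}.
\end{gather*}
Then $M\le\kappa^{1/16}$ and $\log N\le C\log\kappa$. For $t\le2\tc$, \eqref{scales} gives $t=o(\tau)$ and $R\ge24dT$.

Let $\hat\xi=(\xi\wedge M)\vee(-M)$. We use two inequalities of Talagrand \cite[Theorems~6.1 and~6.6]{T96}. If $\phi$ is convex on $[-M,M]^\tor$, with Euclidean Lipschitz constant $\sigma$, then
\begin{equation}\label{tal1}
\Prob\big(|\phi(\hat\xi)-\operatorname{median}\phi(\hat\xi)|\ge y\big)\le4\e^{-y^2/(16M^2\sigma^2)}.
\end{equation}
For compact $A\subset[-M,M]^\tor$, let $v_A$ be the shortest vector in the convex hull of the vectors $(\one_{\{\hat\xi(x)\ne\zeta(x)\}})_{x\in\tor}$, $\zeta\in A$. Then
\begin{equation}\label{tal2}
\av{\e^{\|v_A\|^2/4}}\le1/\Prob(\hat\xi\in A).
\end{equation}

For $\zeta\in\rr^\tor$ and $E>\lambda_\tor(\kappa,\zeta)$, put $\Gamma_E=(E-\kappa\Delta-\zeta)^{-1}$. The {\it landscape function} is $w=w_E=\Gamma_E\one>0$. It defines a Markov chain with generator
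\[
\cL f(x)=\kappa\sum_{y\sim x}\frac{w(y)}{w(x)}[f(y)-f(x)],
\]
which is reversible with respect to $w^2$. A direct computation gives
\begin{equation}\label{doob}
w^{-1}(E-\kappa\Delta-\zeta)(wf)=(w^{-1}-\cL)f.
\end{equation}

\begin{proposition}\label{prop_flat}
There are numbers $\theta\in\rr$, $m\ge\tau$ and a compact shift-invariant set $A\subset[-M,M]^\tor$ with $\Prob(\hat\xi\notin A)\le\exp(-\kappa^{1/5})$ such that, for all $\zeta\in A$,
\[
\theta>\lambda_\tor(\kappa,\zeta)\qquad\text{and}\qquad\max_{x\in\tor}|\log(w_\theta(x)/m)|\le\delta_\kappa.
\]
\end{proposition}

This defines the function $\theta(\kappa)$ of Theorem~\ref{thm_main}.

\begin{proof}
We lower the energy in steps. Each step doubles $w$ and leaves it roughly constant. Concentration then restores the precision $\delta_\kappa$.

\runinhead{Step 1.} Suppose that $m'\le w_E\le3m'$ for some $m'\le\tau$. We claim that, for every $x$,
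\begin{equation}\label{grad}
\sum_y\Big(\frac{\partial\log w_E(x)}{\partial\zeta(y)}\Big)^2\le C\kappa^{-1/2}.
\end{equation}
Let $q_s$ be the transition kernel of $\cL$. By \eqref{doob},
\[
0\le\frac{\partial\log w(x)}{\partial\zeta(y)}=\Gamma_E(x,y)\frac{w(y)}{w(x)}=(w^{-1}-\cL)^{-1}(x,y)\le\int_0^\infty\e^{-s/(3\tau)}q_s(x,y)\,\D s.
\]
By reversibility, $\sum_yq_s(x,y)q_{s'}(x,y)\le9q_{s+s'}(x,x)$. So the sum in \eqref{grad} is at most $9\int_0^\infty s\,\e^{-s/(3\tau)}q_s(x,x)\,\D s$.

After normalisation, the reversible measure and the Dirichlet form of $\cL$ are within constant factors of those of $\kappa\Delta$. On the torus we have the Nash inequality $\|g\|^2\le C\rho^2\cE(g)+C\rho^{-d}\|g\|_1^2$ for $1\le\rho\le R$. Nash's argument (see \cite{DS96}) therefore gives
\[
q_s(x,x)\le C(1+\kappa s)^{-d/2}+C/N.
\]
The first term contributes at most $C\kappa^{-3/2}\tau^{1/2}=C\kappa^{-5/8}$ to the integral if $d=3$, and at most $C\kappa^{-2}\log\kappa$ if $d\ge4$. The second contributes $C\tau^2/N\le C/\kappa$. This proves \eqref{grad}.

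\runinhead{Step 2.} We construct numbers $E_k,m_k$ and compact shift-invariant sets $A_k$ on which
\begin{equation}\label{induct}
E_k>\lambda_\tor(\kappa,\zeta)\qquad\text{and}\qquad\max_x|\log(w_{E_k}(x)/m_k)|\le\delta_\kappa.
\end{equation}
Start with $E_0=\kappa$, $m_0=1/\kappa$ and $A_0=[-M,M]^\tor$. Then \eqref{induct} holds, because $(\kappa+M)^{-1}\le w_\kappa\le(\kappa-M)^{-1}$.

Suppose that \eqref{induct} holds with $m_k<\tau$, and put $E_{k+1}=E_k-1/(2m_k)$. On $A_k$, the positive matrix $\Gamma_{E_k}$ has row sums between $\e^{-\delta_\kappa}m_k$ and $\e^{\delta_\kappa}m_k$. Its spectral radius is thus less than $2m_k$, which means that $E_{k+1}>\lambda_\tor(\kappa,\zeta)$. Moreover,
\begin{equation}\label{double}
w_{E_{k+1}}(x)=\sum_{j\ge0}(2m_k)^{-j}(\Gamma_{E_k}^{j+1}\one)(x)\in[1.9\,m_k,\,2.1\,m_k]\qquad\text{on }A_k.
\end{equation}

By the Feynman--Kac formula and H\"older's inequality, $\zeta\mapsto\log w_{E_{k+1}}(x)$ is convex on the open convex set $\{\lambda_\tor(\kappa,\zeta)<E_{k+1}\}$. Let $\phi_x$ be the supremum of its tangent planes at the points of $A_k$. Then $\phi_x$ is convex on $\rr^\tor$ and equals $\log w_{E_{k+1}}(x)$ on $A_k$. By \eqref{double} and Step~1, its Lipschitz constant is at most $C\kappa^{-1/4}$.

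Since $A_k$ is shift-invariant, the law of $\phi_x(\hat\xi)$ does not depend on $x$. Let $\log m_{k+1}$ be a median of this law, and put
\[
A_{k+1}=\{\zeta\in A_k\colon|\phi_x(\zeta)-\log m_{k+1}|\le\delta_\kappa\text{ for all }x\}.
\]
This set is compact and shift-invariant, and \eqref{induct} holds for $k+1$. By \eqref{tal1},
\[
\Prob(\hat\xi\in A_k\setminus A_{k+1})\le4N\exp(-c\kappa^{1/4}).
\]
So the sets are non-empty during the first $C\log\kappa$ steps, and \eqref{double} then gives $m_{k+1}\ge1.8\,m_k$. Hence $m_k\ge\tau$ is reached within $C\log\kappa$ steps. At the first such $k$, put $(\theta,m,A)=(E_k,m_k,A_k)$.
\end{proof}

The event $G=\{\xi\in A\}$ is shift-invariant. Since $\Prob(\xi\ne\hat\xi)\le CN\e^{-cM}$, we have $\Prob(G)\to1$.

\begin{proposition}\label{prop_clt}
Let $\kappa,T\to\infty$ with $t\le2\tc$. For every bounded continuous $F$,
\[
\e^{-\theta t}\Av{\ee_0\big[\e^{\int_0^t\xi(X_s)\D s}F(\bar X)\big];G}\longrightarrow\ee[F(W)].
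\]
\end{proposition}

\begin{proof}
Fix $\xi\in A$ and let $w=w_\theta$. Let $\pp^w_x$ be the law of the chain with generator $\cL$, lifted to $\zd$. By \eqref{doob}, on paths up to time $t$,
\[
\e^{\int_0^t(\xi(X_s)-\theta)\D s}\,\D\pp_x=\frac{w(x)}{w(X_t)}\,\e^{-\int_0^t\D s/w(X_s)}\,\D\pp^w_x=(1+o(1))\,\D\pp_x^w,
\]
uniformly in $\xi$ and in the path, because $t=o(m)$. By shift invariance, we may start the walk uniformly on $\tor$ and replace $X$ by $X-X_0$. At the cost of another factor $1+o(1)$, we may start it from the reversible distribution $\pi\propto w^2$. It remains to prove the invariance principle under $\pp^w_\pi$, along any sequence of potentials in $A$.

The drift of the $i$-th coordinate is $\varphi_i(x)=\kappa[w(x+e_i)-w(x-e_i)]/w(x)$. The martingale $X_s-X_0-\int_0^s\varphi(X_{s'})\,\D s'$ has jumps of size one. Its predictable covariation is diagonal, with entries $2\kappa s(1+O(\delta_\kappa))$. After rescaling, it converges to $W$ by the martingale invariance principle \cite[Theorem~7.1.4]{EK86}.

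To bound the drift, put $a(x)=w(x)w(x+e_i)/m^2-1=O(\delta_\kappa)$. Summation by parts gives, for every $f$ on $\tor$,
\[
m^{-2}\sum_xw(x)^2\varphi_i(x)f(x)=-\kappa\sum_xa(x)[f(x+e_i)-f(x)].
\]
Hence $\pi(\varphi_if)^2\le C\kappa\delta_\kappa^2\,\pi(-f\cL f)$. The Kipnis--Varadhan maximal inequality \cite[Lemma~2.4]{KLO12} states that a bound $\pi(\varphi_if)^2\le K\pi(-f\cL f)$ for all $f$ implies
\[
\ee^w_\pi\Big[\sup_{s\le t}\Big(\int_0^s\varphi_i(X_{s'})\,\D s'\Big)^2\Big]\le24Kt.
\]
In our case the right-hand side is $C\delta_\kappa^2T=o(T)$.
\end{proof}

\section{Upper Tails of the Principal Eigenvalue}\label{sec_tail}

An excess $s$ of $\lambda$ over $\theta$ is rewarded by the factor $\e^{ts}$. We show that a large excess does not pay before time $\tc$, and that a small excess does not pay even well after that time. Let $\eta=\min\{1,\eta_{160}/10\}$, with $\eta_K$ from Lemma~\ref{lem_eig}(b), and put
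\[
s_0=\eta b/\tc=\eta\kappa\tc^{-2/d}.
\]
By \eqref{scales}, $s_0\ge c$ and $\tc s_0\ge\eta\kappa$.

\begin{proposition}\label{prop_tail}
Let $\delta\in(0,1)$. For large $\kappa$, we have $|\theta|\le4/r$ and
\begin{alignat}{2}
\Prob(\lambda>\theta+s)&\le2\e^{-(1-\delta)\tc s},&\qquad&s\ge s_0,\label{tail_large}\\
\Prob(\lambda>\theta+s)&\le C\e^{-5\tc s},&&0\le s\le s_0.\label{tail_small}
\end{alignat}
\end{proposition}

\begin{proof}
Recall that Lemma~\ref{lem_eig} holds on $\tor$ up to an error $C\kappa/R^2$. This error is $o(1/r)$ and $o(1/\tc)$.

\runinhead{Step 1.} We coarse-grain the potential. Partition $\tor$ into blocks $\Lambda$ of side length $r$, and denote block means by a bar. Call a block {\it wild} if $|\xi|>r^{d+1}$ somewhere in it, and {\it high} if it is not wild and $\bar\xi>1/r$. Put $V=\xi$ on wild blocks, $V=\bar\xi$ on high blocks, and $V=0$ elsewhere.

Let $\|g\|=1$. On a block that is not wild, the Poincar\'e inequality gives
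\[
\sum_\Lambda(\xi-\bar\xi)g^2=\sum_\Lambda(\xi-\bar\xi)(g-\bar g)(g+\bar g)\le Cr^{d+2}\cE_\Lambda(g)^{1/2}\|g\one_\Lambda\|,
\]
where $\cE_\Lambda$ contains the edges inside $\Lambda$. Sum over these blocks and use $\kappa\ge r^{2d+7}$ to get
\[
(\xi-V,g^2)\le\frac1r+Cr^{d+2}\cE(g)^{1/2}\le\frac2r+\frac\kappa r\,\cE(g).
\]
Consequently,
\begin{equation}\label{coarse}
\lambda\le\lambda_\tor((1-1/r)\kappa,V)+2/r.
\end{equation}

A block is high with probability at most $\e^{-cr^{d-2}}$, and wild with probability at most $\e^{-cr^{d+1}}$. In particular, $\Prob(V\equiv0)\to1$. Fix $a\in(0,1)$, and let $J_\Lambda$ be the contribution of $\Lambda$ to $J(V)$. H\"older's inequality and \eqref{chernoff}, used with $(1+a)/2$, give
\[
\av{\e^{aJ_\Lambda};\Lambda\text{ high}}\le C_a\e^{-c_ar^{d-2}},\qquad
\av{\e^{aJ_\Lambda};\Lambda\text{ wild}}\le C_a^{r^d}\e^{-c_ar^{d+1}}.
\]
The blocks are independent, so for large $\kappa$
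\begin{equation}\label{Jmom}
\av{\e^{aJ(V)}}\le(1+\e^{-c_ar})^N\le2.
\end{equation}

\runinhead{Step 2.} We bound $\theta$. On $G$, the test function $w_\theta$ shows that $\theta-2/m\le\lambda<\theta$. With probability tending to one, $\lambda\le2/r$ by \eqref{coarse}, and $\lambda\ge N^{-1}\sum_x\xi(x)\ge-1/r$ by Chebyshev's inequality. Since $\theta$ is deterministic, $|\theta|\le4/r$.

\runinhead{Step 3.} We prove \eqref{tail_large}. Let $a=1-\delta/3$. By \eqref{strict}, $\tc((1-1/r)\kappa)\ge a\tc$ for large $\kappa$. So \eqref{coarse} and Lemma~\ref{lem_eig}(a) give
\[
\lambda-\theta\le J(V)/(a\tc)+7/r.
\]
If $\lambda-\theta>s\ge s_0$, this forces $J(V)\ge a^2\tc s$. By \eqref{Jmom}, that has probability at most $2\exp(-a^3\tc s)$, and $a^3\ge1-\delta$.

\runinhead{Step 4.} We prove \eqref{tail_small} for $14/r\le s\le s_0$. Suppose that $J(V)\le10\tc s$. Then $J(V)\le\eta_{160}b$, so \eqref{coarse} and Lemma~\ref{lem_eig}(b) give $\lambda-\theta\le s/16+7/r\le s$. By \eqref{Jmom} with $a=\frac12$, the supposition fails with probability at most $2\e^{-5\tc s}$.

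\runinhead{Step 5.} For $s\le1/\tc$, \eqref{tail_small} is trivial. It remains to treat $1/\tc\le s\le14/r$. Here coarse graining is too rough, and we compare $\xi$ with the potentials in $A$ instead.

Let $f$ be the normalised principal eigenfunction of $\cH$. For $\zeta\in A$, with landscape function $w=w_\theta$, put $g_\zeta=mf/w$. By \eqref{doob},
\[
(f,(\theta-\kappa\Delta-\zeta)f)\ge\kappa\sum_{\{x,y\}\colon x\sim y}\frac{w(x)w(y)}{m^2}\,(g_\zeta(x)-g_\zeta(y))^2\ge\frac\kappa2\,\cE(g_\zeta).
\]
With $\xi^>=(\xi-M)_+$, we have $\xi\le\zeta+2M\one_{\{\hat\xi\ne\zeta\}}+\xi^>$. Therefore
\[
\lambda-\theta\le\big(2M\one_{\{\hat\xi\ne\zeta\}}+\xi^>,f^2\big)-\frac\kappa2\,\cE(g_\zeta),\qquad\zeta\in A.
\]
Average this over finitely many $\zeta$, with weights that produce the vector $v_A$. Among the corresponding functions $g_\zeta$, let $g$ be one of least energy. Since $f^2\le2g^2$ and $\|g\|^2\le2$,
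\begin{align*}
\lambda-\theta&\le2\Big[(2Mv_A+\xi^>,g^2)-\frac\kappa4\,\cE(g)\Big]\\
&\le4\lambda_\tor(\kappa/8,2Mv_A)+4\lambda_\tor(\kappa/8,\xi^>).
\end{align*}
Here we used that both eigenvalues are nonnegative.

Suppose that $\|v_A\|^2\le20\tc s$ and $J(\xi^>)\le10\tc s$. Apply Lemma~\ref{lem_eig}(c) to the first eigenvalue, noting that $0\le v_A\le1$ and $(d+1)/2\ge2$. Apply Lemma~\ref{lem_eig}(b) with $K=160$ to the second. Since $\kappa^{-d}\le C\tc^{-2}$ and $M^{d+1}=\sqrt r$, we obtain
\[
\lambda-\theta\le C\kappa^{-d}M^{d+1}\|v_A\|^4+\frac s4+o(1/\tc)\le C\sqrt r\,s^2+\frac s2\le s.
\]
By \eqref{tal2}, the supposition on $v_A$ fails with probability at most $2\e^{-5\tc s}$. The same is true for the one on $\xi^>$. Indeed, $H^*(\xi^>)\le H^*(\xi)\one_{\{\xi>M\}}$, so \eqref{chernoff} and H\"older's inequality give $\av{\e^{J(\xi^>)/2}}\le(1+C\e^{-cM})^N\le2$.
\end{proof}

\section{Proof of the Transition (Theorem~\ref{thm_main} and Corollary~\ref{cor})}\label{sec_main}

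\begin{proof}[Proof of Theorem~\ref{thm_main}]
We take $\varepsilon=\varepsilon_d/3$. By Proposition~\ref{prop_tail}, $\theta\to0$. In Steps 1--4 we assume $t\le2\tc$. By \eqref{torus} we may then work on the torus of Section~\ref{sec_typ}. We split the potentials into three shift-invariant classes:
\[
G,\qquad G'=G^{\rm c}\cap\{\lambda\le\theta+s_0\},\qquad G''=\{\lambda>\theta+s_0\}.
\]

\runinhead{Step 1.} The class $G'$ never matters. By the Cauchy--Schwarz inequality and \eqref{tail_small},
\begin{equation}\label{middle}
\av{\e^{t((\lambda-\theta)\wedge s_0)};G^{\rm c}}^2
\le\Prob(G^{\rm c})\Big(1+C\int_0^{s_0}4\tc\,\e^{4\tc s-5\tc s}\,\D s\Big)\to0.
\end{equation}
By \eqref{spec}, $G'$ thus contributes $o(\e^{\theta t})$ to $\tilde Z(t)$. By Proposition~\ref{prop_clt}, $G$ contributes $\e^{\theta t}(1+o(1))$.

\runinhead{Step 2.} We locate the time at which $G''$ takes over. Fix $\delta\in(0,1)$. Integrating \eqref{tail_large}, with $\delta/2$ in place of $\delta$, gives
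\begin{equation}\label{sub}
\av{\e^{t(\lambda-\theta)};G''}\le C_\delta\,\e^{-\delta\tc s_0/2}\to0,\qquad t\le(1-\delta)\tc.
\end{equation}

Now let $t=(1+\delta)\tc$. By \eqref{strict}, there is a finitely supported $g$ with $\|g\|^2=t$ and $\Phi(g^2)\ge(1+c_\delta)\kappa\cE(g)$. Lemma~\ref{lem_small} with $K=2$ forces $\kappa\cE(g)\ge cb$. Define $\tilde g\ge0$ on $\tor$ by $\tilde g^2=\sum_{k\in\zd}g^2(\cdot+Rk)$. Then $\Phi(\tilde g^2)\ge\Phi(g^2)$ by superadditivity, and $\cE(\tilde g)\le\cE(g)$ by the triangle inequality in $\ell^2$. From $t\lambda\ge(\xi,\tilde g^2)-\kappa\cE(\tilde g)$ we get $\av{\e^{t\lambda}}\ge\e^{c_\delta b}$.

Both $\log N$ and $|\theta|t$ are $o(b)$. So \eqref{spec} gives $\log Z(t)-\theta t\ge c_\delta b$. The left-hand side is convex in $t$ and vanishes at zero. Hence
\begin{equation}\label{super}
\log Z(t')-\theta t'\ge c_\delta\,b\,t'/\tc\qquad\text{for all }t'\ge(1+\delta)\tc.
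\end{equation}

\runinhead{Step 3.} We define $t_*$ and prove (b). Let $\mu$ be the expectation of the spectral measure of $\cH-\theta$ at the unit vector $N^{-1/2}\one$. Then $\e^{-\theta t}\tilde Z(t)=\int\e^{tx}\mu(\D x)$. Put
\[
Y(t)=\int_{(s_0,\infty)}\e^{tx}\,\mu(\D x).
\]
On $G$, the spectrum of $\cH-\theta$ is negative. The part of the integral that comes from $G^{\rm c}$ and $x\le s_0$ vanishes by \eqref{middle}. Therefore $\e^{-\theta t}\tilde Z(t)=1+Y(t)+o(1)$, and
\[
p_t=\frac1{1+Y(t)}+o(1).
\]
By Step~2, $Y((1-\delta)\tc)\to0$ and $Y((1+\delta)\tc)\to\infty$ for every $\delta\in(0,1)$. As $Y$ is continuous and increasing, the equation $Y(t_*)=1$ defines $t_*=\tc(1+o(1))$. Clearly $Y(t)\le\e^{-s_0(t_*-t)}$ for $t\le t_*$, and $Y(t)\ge\e^{s_0(t-t_*)}$ for $t\ge t_*$. This proves (b) for $t\le2\tc$.

\runinhead{Step 4.} We prove (a) and (c). By Proposition~\ref{prop_clt}, the class $G$ contributes $p_t\,\ee[F(W)]+o(1)$ to $\int F(\bar X)\,\D\tilde Q_t$. It gives vanishing weight to paths that stay within distance $o(\sqrt T)$ of the origin. For $t\le\tc/2$, the other two classes are negligible by \eqref{middle} and \eqref{sub}, and (a) follows.

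Let $\tc/2\le t\le2\tc$. It remains to show that the paths coming from $G''$ are confined. Apply Lemma~\ref{lem_conf} with
\[
\rho=\lceil(4C_0\kappa/s_0)^{1/2}\rceil\le C\tc^{1/d},\qquad L=8\rho\log N,\qquad a=\theta+s_0/2.
\]
Then $s_0/16\le\omega\le s_0/4$, and $\lambda>a+2\omega$ on $G''$. By \eqref{two2}, \eqref{tail_small}, \eqref{one} and \eqref{spec}, the contribution of $G''$ to $\tilde Q_t(\cF_L)$ is at most
\[
CN^4\e^{\tc s_0-5\tc s_0/2}+CN^7\big(\e^{-\tc s_0/64}+N^{-8}\big).
\]
This tends to zero, since $\tc s_0\ge\eta\kappa$. Finally, by \eqref{scales},
\[
2L+8\rho\le C\tc^{1/d}\log\kappa\le CT^{1/(d+2)}\log T\le T^{1/2-\varepsilon}.
\]
This proves (c), and (a) for $t\le2\tc$.

\runinhead{Step 5.} Let $t\ge2\tc$. Then $p_t\to0$ by \eqref{super}, which proves (b). For (a) we must show that $Q_t(\cC)\to1$. By Step~3, $\log Z(3\tc/4)=3\theta\tc/4+o(1)$. Together with \eqref{super} and the monotonicity of $I$, this gives
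\[
I(t)\ge I(3\tc/2)\ge cb\ge c\kappa.
\]
Thus $I(t)\ge cT^{\varepsilon_d}$ if $\kappa\ge T^{\varepsilon_d}$. Otherwise the same bound holds by Theorem~\ref{thm_conf}(b). Now Theorem~\ref{thm_conf}(a) confines the path to the radius $CT^{(1-\varepsilon_d)/2}\log T\le T^{1/2-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If $\gamma<1+2/d$, then \eqref{kcorder} gives $\kc(t)\asymp t^{2/d}$ for large $t$. If $\gamma>1+2/d$, it gives $\kc(t)\asymp H(t)/t$, and $H(t)\asymp H(2t)-2H(t)\asymp K_H(t)$. In both cases $\kappa\ge\kc(2t)$ eventually. So $t\le\tc/2$ and $p_t\to1$.

(b) We have $H(y)\le Cy^{1+2/d}$, so $k_H$ is finite by the continuum version of \eqref{gn}. By \cite[Theorem~3.2]{KS12},
\[
\lim_{t\to\infty}\frac1t\log Z(t)=\sup_{g\in\mathrm H^1(\rd),\ \|g\|_2=1}\Big\{\int_{\rd}H\circ g^2-\kappa^*\int_{\rd}|\nabla g|^2\Big\}.
\]
If $\kappa^*<k_H$, this limit is positive. Since $\theta\to0$, we get $p_t\to0$. If $\kappa^*>k_H$, choose $\delta\in(0,1)$ with $\kappa^*(1+2\delta)^{-2/d}>k_H$. The same formula at the time $t'=(1+2\delta)t$ gives $\log Z(t')\le o(t')$. By \eqref{super} and \eqref{scales}, this forces $t'<(1+\delta)\tc$ eventually. Hence $\limsup t/\tc<1$ and $p_t\to1$.

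(c) Let $\xi(0)$ be standard Gaussian, so that $H(y)=y^2/2$. Put $\kappa=(T/2\beta)^{1/2}$, $t=T/\kappa$ and $S_s=X_{s/\kappa}$. Then $Q_t$ is the weighted law in the statement. By \eqref{kc}, $\kc(t)=t/(2\beta_{\rm c})$, so $t/\tc=\beta/\beta_{\rm c}$. Hence $p_t\to1$ for $\beta<\beta_{\rm c}$ and $p_t\to0$ for $\beta>\beta_{\rm c}$. For fixed $T$, the probability $Q_t(\cC)$ is continuous in $\beta$. So it equals $\frac12$ for some $\beta_T\to\beta_{\rm c}$, and \eqref{mixture} gives the last claim.

(d) The ratio equals $\e^{I(2t)}=p_t^2/p_{2t}$. In the first case, $p_t$ and $p_{2t}$ tend to one. In the second case we may assume $t\le3\tc/4$, since $I$ is nondecreasing. Then $p_t\to1$ and $p_{2t}\to0$.
\end{proof}

\begin{thebibliography}{DFSX20}

\bibitem[BC21]{BC21}
N.~Berestycki and R.~Cerf, The random walk penalised by its range in dimensions $d\ge3$, \textit{Ann. H. Lebesgue} \textbf{4}, 1--79 (2021).

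\bibitem[BBH01]{BBH01}
M.~van den Berg, E.~Bolthausen and F.~den Hollander, Moderate deviations for the volume of the Wiener sausage, \textit{Ann. of Math.} \textbf{153}, 355--406 (2001).

\bibitem[BFK16]{BFK16}
M.~Biskup, R.~Fukushima and W.~K\"onig, Eigenvalue fluctuations for lattice Anderson Hamiltonians, \textit{SIAM J. Math. Anal.} \textbf{48}, 2674--2700 (2016).

\bibitem[BK01]{BK01}
M.~Biskup and W.~K\"onig, Long-time tails in the parabolic Anderson model with bounded potential, \textit{Ann. Probab.} \textbf{29}, 636--682 (2001).

\bibitem[B94]{B94}
E.~Bolthausen, Localization of a two-dimensional random walk with an attractive path interaction, \textit{Ann. Probab.} \textbf{22}, 875--918 (1994).

\bibitem[B02]{B02}
E.~Bolthausen, Large deviations and interacting random walks, in: \textit{Lectures on Probability Theory and Statistics (Saint-Flour 1999)}, Lecture Notes in Math. 1781, Springer, Berlin 2002.

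\bibitem[BoS97]{BoS97}
E.~Bolthausen and U.~Schmock, On self-attracting $d$-dimensional random walks, \textit{Ann. Probab.} \textbf{25}, 531--572 (1997).

\bibitem[BrS95]{BrS95}
D.C.~Brydges and G.~Slade, The diffusive phase of a model of self-interacting walks, \textit{Probab. Theory Relat. Fields} \textbf{103}, 285--315 (1995).

\bibitem[CH02]{CH02}
P.~Carmona and Y.~Hu, On the partition function of a directed polymer in a Gaussian random environment, \textit{Probab. Theory Relat. Fields} \textbf{124}, 431--457 (2002).

\bibitem[DS96]{DS96}
P.~Diaconis and L.~Saloff-Coste, Nash inequalities for finite Markov chains, \textit{J. Theoret. Probab.} \textbf{9}, 459--510 (1996).

\bibitem[DFSX20]{DFSX20}
J.~Ding, R.~Fukushima, R.~Sun and C.~Xu, Geometry of the random walk range conditioned on survival among Bernoulli obstacles, \textit{Probab. Theory Relat. Fields} \textbf{177}, 91--145 (2020).

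\bibitem[EK86]{EK86}
S.N.~Ethier and T.G.~Kurtz, \textit{Markov Processes: Characterization and Convergence}, Wiley, New York 1986.

\bibitem[FM12]{FM12}
M.~Filoche and S.~Mayboroda, Universal mechanism for Anderson and weak localization, \textit{Proc. Natl. Acad. Sci. USA} \textbf{109}, 14761--14766 (2012).

\bibitem[GKS07]{GKS07}
N.~Gantert, W.~K\"onig and Z.~Shi, Annealed deviations of random walk in random scenery, \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{43}, 47--76 (2007).

\bibitem[GM90]{GM90}
J.~G\"artner and S.A.~Molchanov, Parabolic problems for the Anderson model I, \textit{Commun. Math. Phys.} \textbf{132}, 613--655 (1990).

\bibitem[GM98]{GM98}
J.~G\"artner and S.A.~Molchanov, Parabolic problems for the Anderson model II, \textit{Probab. Theory Relat. Fields} \textbf{111}, 17--55 (1998).

\bibitem[HKM06]{HKM06}
R.~van der Hofstad, W.~K\"onig and P.~M\"orters, The universality classes in the parabolic Anderson model, \textit{Commun. Math. Phys.} \textbf{267}, 307--353 (2006).

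\bibitem[KLO12]{KLO12}
T.~Komorowski, C.~Landim and S.~Olla, \textit{Fluctuations in Markov Processes}, Springer, Heidelberg 2012.

\bibitem[K10]{K10}
W.~K\"onig, Upper tails of self-intersection local times of random walks: survey of proof techniques, arXiv:1011.3125 (2010).

\bibitem[KS12]{KS12}
W.~K\"onig and S.~Schmidt, The parabolic Anderson model with acceleration and deceleration, in: \textit{Probability in Complex Physical Systems}, Springer Proc. Math. 11, Springer, Heidelberg 2012; arXiv:1010.3353, whose numbering we follow.

\bibitem[MW01]{MW01}
F.~Merkl and M.V.~W\"uthrich, Annealed survival asymptotics for Brownian motion in a scaled Poissonian potential, \textit{Stochastic Process. Appl.} \textbf{96}, 191--211 (2001).

\bibitem[P99]{P99}
T.~Povel, Confinement of Brownian motion among Poissonian obstacles in $\rd$, $d\ge3$, \textit{Probab. Theory Relat. Fields} \textbf{114}, 177--205 (1999).

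\bibitem[S91]{S91}
A.-S.~Sznitman, On the confinement property of two-dimensional Brownian motion among Poissonian obstacles, \textit{Commun. Pure Appl. Math.} \textbf{44}, 1137--1170 (1991).

\bibitem[T96]{T96}
M.~Talagrand, A new look at independence, \textit{Ann. Probab.} \textbf{24}, 1--34 (1996).

\end{thebibliography}
\end{document}
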